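\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\div{\operatorname{div}}
\def\R{\mathbb{R}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}

\title[Surgery for positive $k$-Ricci curvature]{Surgery for positive 2-Ricci curvature in dimension four and for positive $k$-Ricci curvature in a linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A manifold has positive $k$-Ricci curvature if the sum of its $k$ smallest Ricci eigenvalues is everywhere positive. This condition is known to survive surgery on spheres of dimension at most $k-2$. We show that for $k\ge3$ the admissible range grows linearly with the dimension $n$ of the manifold: surgery on $S^p$ is possible whenever $p\le n-3$ and $p<1+(1-2/k)^2(n-2)$. In particular, positive $7$-Ricci curvature survives all surgeries up to the middle dimension. We also settle the endpoint $k=2$, $p=1$, including the critical case $n=4$. Thus in dimension four, positive $2$-Ricci curvature obeys the same surgery theorem as positive scalar curvature. Every finitely presented group is the fundamental group of a closed $4$-manifold of positive $2$-Ricci curvature, and for symplectic $4$-manifolds the two existence problems are equivalent.
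\end{abstract}

\section{Introduction}

The existence theory for positive scalar curvature rests on the theorem of Gromov-Lawson \cite{GL} and Schoen-Yau \cite{SY} that this condition is preserved by surgery in codimension at least $3$. No comparable statement is known for positive Ricci curvature. The two conditions are joined by a chain of intermediate ones: an $n$-manifold has \emph{positive $k$-Ricci curvature} if at each point the sum of the $k$ smallest eigenvalues of the Ricci endomorphism is positive. It is natural to ask how far down this chain the flexibility of scalar curvature persists.

Wolfson \cite{W1} proved that positive $k$-Ricci curvature is preserved by surgery on $S^p$ when $p\le\min(k-2,n-3)$, see also Hoelzel \cite{Ho}. The bound $p\le k-2$ is the limit of the Gromov-Lawson construction, since its model cylinder $\R^{p+1}\times S^{n-p-1}$ has $p+1$ vanishing Ricci eigenvalues. The manifolds built from spheres in this way resemble complexes of dimension at most $k-1$. For $k=2$ this suggested the conjecture that the fundamental group must be virtually free \cite{RW,W1}, and a proof in dimension four was proposed in \cite{W2}. In dimension three the picture is correct. There Hirsch-Kazaras-Khuri-Zhang \cite{HKKZ} established sharp band-width inequalities for $2$-Ricci curvature, and observed that the closed manifolds admitting positive $2$-Ricci curvature are exactly those admitting positive scalar curvature. Recently Chen-Zhang \cite{CZ} disproved the conjecture by constructing metrics of positive $k$-Ricci curvature on products $T^k\times S^m$.

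The present work shows that the surgery range itself is much larger than the model cylinder indicates. For $k\ge3$ we stretch the surgery sphere as the tube around it narrows. The tangential Ricci curvature gained in this way pays for bending the tube into a cusp, which can eventually be capped off. For $k=2$ and $p=1$ the doubly warped ansatz fails, and it must be replaced by metrics which are not invariant under rotations of the normal sphere. In dimension four it fails twice. Doubly warped metrics cannot reduce the cone angle along a circle by a definite amount at small scales, and they cannot form a neck along a circle. We overcome the first obstacle with an explicit family of borderline metrics built from a harmonic function on a flat cylinder, and the second by twisting the normal sphere.

Some ingredients have precedents. Warping the tangential directions near a submanifold is reminiscent of the drawstrings of Kazaras-Xu \cite{KX}, where the submanifold is shortened rather than stretched. Doubly warped surgery goes back to Sha-Yang \cite{ShY}, and was developed in the weighted setting by Reiser-Tripaldi \cite{RT}. The neck of Section \ref{S:neck} is a local counterpart of the Chen-Zhang examples, which first showed that the cylinder $\R^2\times S^m$ is not an obstruction. None of these works is used in the proofs.

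All manifolds and metrics below are smooth. Surgery may be performed with any framing of the normal bundle.

\section{Statement of Results}

\subsection{Positive 2-Ricci curvature}

\begin{maintheorem}\label{A}
Let $M^n$, $n\ge4$, be a closed manifold admitting a metric of positive $2$-Ricci curvature. Then any manifold obtained from $M^n$ by surgery on a circle admits such a metric. In particular, in dimension four the existence of positive $2$-Ricci curvature is preserved by all surgeries of codimension at least $3$.
\end{maintheorem}

The heart of this result is the case $n=4$. For $n\ge5$ a statement of this type appears in Labbi's note \cite{La}, but it does not follow from the Gromov-Lawson construction, because $\R^2\times S^{n-2}$ does not have positive $2$-Ricci curvature. Our proof covers these dimensions as well.

\begin{corollary}\label{c:groups}
Every finitely presented group is the fundamental group of a closed orientable $4$-manifold of positive $2$-Ricci curvature. The same holds in each higher dimension.
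\end{corollary}

The coincidence observed in \cite{HKKZ} for $3$-manifolds extends to the following class of $4$-manifolds.

\begin{corollary}\label{c:symp}
A closed symplectic $4$-manifold admits a metric of positive $2$-Ricci curvature if and only if it admits a metric of positive scalar curvature.
\end{corollary}

\subsection{Positive $k$-Ricci curvature}

\begin{maintheorem}\label{B}
Let $3\le k\le n$, and let $M^n$ be a closed manifold admitting a metric of positive $k$-Ricci curvature. If $p\le n-3$ and
\begin{equation}\label{e:range}
p<1+\Big(1-\frac2k\Big)^2(n-2),
\end{equation}
then any manifold obtained from $M^n$ by surgery on a $p$-sphere admits such a metric.
\end{maintheorem}

Notice that Main Theorem \ref{A} is the case of equality in \eqref{e:range} for $k=2$. Since $(5/7)^2>1/2$, the single value $k=7$ suffices for all surgeries up to the middle dimension, whereas the previous range required $k$ to be about $n/2$.

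\begin{corollary}\label{c:handle}
Let $3\le k\le n$. Suppose that a compact $(n+1)$-manifold is built from handles of index at most $d$, where $d\le n-2$ and $d<2+(1-2/k)^2(n-2)$. Then its boundary admits positive $k$-Ricci curvature. In particular:
\begin{enumerate}
\item For every closed manifold $B^d$ and $m\ge2$, the product $B^d\times S^m$ admits positive $3$-Ricci curvature if $m>8(d-2)$. It admits positive $7$-Ricci curvature if $m\ge d-2$ and $d+m\ge7$.
\item For every finite complex $X$ and every $n\ge7$, there is a closed $n$-manifold of positive $7$-Ricci curvature with an $\lfloor n/2\rfloor$-connected map to $X$.
\end{enumerate}
\end{corollary}

Taking $B^d=T^d$ shows that, for fixed $k\geq3$, the macroscopic dimension of the universal cover can be asymptotically $(1-2/k)^2n$.

\begin{remark}
For $T^k\times S^m$ the condition in Corollary \ref{c:handle} reads $m>\frac{4(k-1)}{k-2}$, and this is optimal among warped products. Indeed, if $g_B+f^2g_{S^m}$ has positive $k$-Ricci curvature then $R_B-mf^{-1}\Delta f>0$ on $T^k$. For $m\le\frac{4(k-1)}{k-2}$ this would make the conformal Laplacian of the torus positive. We do not know whether \eqref{e:range} reflects a true obstruction for general metrics. In particular, we do not decide whether positive $2$-Ricci curvature is preserved by all surgeries of codimension at least $3$ when $n\ge5$.
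\end{remark}

\section{Preliminaries}

Throughout, $\gamma$ is the unit round metric on $S^m\subset\R^{m+1}$ with $m\ge2$. The coordinate functions on $S^m$ are $y_1,\dots,y_{m+1}$, and a bar denotes the mean value over $S^m$.

\subsection{Sums of eigenvalues}
For a symmetric endomorphism $T$, let $\sigma_k(T)$ be the sum of its $k$ smallest eigenvalues. This is the minimum of the trace over $k$-planes, so $\sigma_k$ is monotone, superadditive and Lipschitz. We write $\cR_k(g)=\sigma_k(\Ric_g)$.

\begin{lemma}\label{l:block}
Let $T=\left(\begin{smallmatrix}A&B\\B^t&D\end{smallmatrix}\right)$ be symmetric, with $A$ a $2\times2$ block. If $D\ge\lambda_{\max}(A)+\Gamma$ for some $\Gamma>0$, then $\sigma_2(T)\ge\tr A-\Gamma^{-1}|B|^2$.
\end{lemma}

\begin{proof}
By Cauchy-Schwarz, $T\ge\operatorname{diag}(A-\Gamma^{-1}BB^t,\,D-\Gamma)$. The two smallest eigenvalues of the right-hand side are those of its first block.
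\end{proof}

\subsection{Sphere bundles over surfaces}\label{s:bundles}
Let $U\subset\R^2$ have coordinates $x^1,x^2$, and let $Z=y_1\partial_{y_2}-y_2\partial_{y_1}$. Given a function $\omega=\omega(x^2)$, consider the vector fields
\[
X_1=\partial_1+\omega Z,\qquad X_2=\partial_2
\]
on $U\times S^m$, and let $P$ be their span. Two functions $v>0$ and $\beta$ on $U\times S^m$ determine a matrix $G$ of determinant one through
\begin{equation}\label{e:G}
G^{22}=v,\qquad G^{12}=v\beta,\qquad G^{11}=v^{-1}+v\beta^2 .
\end{equation}
Given also $\psi$ on $U\times S^m$ and $f>0$ on $U$, define a metric $g$ by
\begin{equation}\label{e:ansatz}
P\perp TS^m,\qquad g(X_i,X_j)=e^\psi G_{ij},\qquad g|_{TS^m}=f^2\gamma .
\end{equation}
The next identity is the main computational tool for $k=2$.

\begin{lemma}\label{l:trace}
The metric \eqref{e:ansatz} satisfies
\[
e^\psi\tr_P\Ric=\cT-X_j(G^{jl}X_l\psi)-f^{-2}\Delta_\gamma e^\psi-e^{-\psi}\big|[X_1,X_2]\big|^2,
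\]
where
\[
\cT=-X_jX_lG^{jl}+X_1v\,X_2\beta-X_2v\,X_1\beta-\frac mfX_j(G^{jl}X_lf).
\]
\end{lemma}

\begin{proof}
Assume first that $\psi=0$. An orthonormal frame $e_i=e_i^jX_j$ of $P$ is given by $e_1=v^{-1/2}X_1$ and $e_2=v^{1/2}(X_2+\beta X_1)$. The vertical part of $[e_1,e_2]$ is $W=[X_1,X_2]$. Put $d_i=X_j(e_i^j)$ and $\phi_i=e_i\log f$. The fields $X_j$ preserve $\gamma$, so the fibers are umbilic and
\begin{gather*}
\div e_i=d_i+m\phi_i,\qquad \sum_i\nabla_{e_i}e_i=-\sum_id_ie_i,\\
\sum_i\tr(\nabla e_i\circ\nabla e_i)=\sum_i(d_i^2+m\phi_i^2)-2\langle\nabla_We_1,e_2\rangle .
\end{gather*}
The Koszul formula gives $2\langle\nabla_We_1,e_2\rangle=-vW\beta-|W|^2$. We insert these expressions into the identity
\[
\Ric(e,e)=\div\big(\nabla_ee-(\div e)e\big)+(\div e)^2-\tr(\nabla e\circ\nabla e)
\]
and sum over $e=e_1,e_2$ to find
\[
\tr_P\Ric=-2X_j\Big(\sum_id_ie_i^j\Big)-\frac mfX_j(G^{jl}X_lf)-vW\beta-|W|^2 .
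\]
Direct differentiation shows that
\[
2\sum_id_ie_i^1=X_lG^{1l}-vX_2\beta,\qquad 2\sum_id_ie_i^2=X_lG^{2l}+vX_1\beta .
\]
Applying $X_j$ produces a commutator term $vW\beta$, which cancels the one above. This proves the formula for $\psi=0$.

In general $e_i$, $d_i$ and $W$ are replaced by $e^{-\psi/2}e_i$, $e^{-\psi/2}(d_i+\frac12e_i\psi)$ and $e^{-\psi}W$. Moreover $\sum\nabla_{e_i}e_i$ acquires the vertical part $-f^{-2}\nabla^\gamma\psi$, whose divergence is $-e^{-\psi}f^{-2}\Delta_\gamma e^\psi$. The same computation then gives the stated identity.
\end{proof}

\begin{lemma}\label{l:mixed}
Let $G(\cdot,y)$, $y\in S^m$, be a family of metrics on a surface, all with the same area form, and let $g=G+f^2\gamma$ with $f$ a function on the surface. Then $\tr_P\Ric=2K_G-mf^{-1}\Delta_Gf$. For horizontal $\partial_i$ and vertical $\partial_a$,
\begin{equation}\label{e:mixed}
\Ric(\partial_i,\partial_a)=\frac12(\div_G\partial_aG)(\partial_i)+\frac{m-2}2(\partial_aG)(\nabla^G\log f,\partial_i).
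\end{equation}
\end{lemma}

\begin{proof}
The first formula is Lemma \ref{l:trace} with $\omega=\psi=0$, in coordinates where the area form is $dx^1dx^2$. For the second, put $S^l_{ia}=\frac12G^{lj}\partial_aG_{ji}$ and $\phi_i=\partial_i\log f$. The mixed Christoffel symbols are
\[
\Gamma^l_{ia}=S^l_{ia},\quad \Gamma^c_{ia}=\phi_i\delta^c_a,\quad \Gamma^c_{ij}=-\tfrac12f^{-2}\gamma^{cb}\partial_bG_{ij},\quad \Gamma^l_{ab}=-f^2G^{lj}\phi_j\gamma_{ab}.
\]
Since $\partial_i\partial_a\log\det g=0$, the coordinate formula for the Ricci tensor yields $\Ric_{ia}=\nabla_lS^l_{ia}+(m-2)\phi_lS^l_{ia}$.
\end{proof}

\subsection{Doubly warped products and tubes}
Let $(S^p,h)$ be a Riemannian $p$-sphere and consider $dt^2+a(t)^2h+f(t)^2\gamma$. In terms of $\phi=-f'/f$ and $\kappa=a'/a$, its Ricci endomorphism is block diagonal with
\begin{equation}\label{e:warp}
\begin{split}
\Ric|_{\partial_t}&=m(\phi'-\phi^2)-p(\kappa'+\kappa^2),\\
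\Ric|_{TS^p}&=a^{-2}\Ric_h-\kappa'+\kappa(m\phi-p\kappa),\\
\Ric|_{TS^m}&=(m-1)f^{-2}+\phi'-\phi(m\phi-p\kappa).
\end{split}
\end{equation}
We write $\Ric'$ for this endomorphism with the term $a^{-2}\Ric_h$ omitted.

Now let $S^p\subset(M^n,g)$ have a framed normal bundle, induced metric $h$, and codimension $m+1$. Fermi coordinates identify a tube around it with $S^p\times D^{m+1}$, on which we have the product metric $g_0=dr^2+h+r^2\gamma$. Define the scale invariant norm
\[
|T|_*=\sum_{j=0}^2r^j|\nabla^jT|_{g_0},
\]
where $\nabla$ is the connection of $g_0$. Then $|g-g_0|_*\le Cr$. Perturbing a metric which is close to $g_0$ in this norm by a tensor $T$ with $|T|_*$ small changes its Ricci endomorphism by $O(r^{-2}|T|_*)$.

\begin{lemma}\label{l:tube}
Let $g_1=dr^2+a(r)^2h+f(r)^2\gamma$. At any point where $r$ and $|g_1-g_0|_*$ are sufficiently small,
\[
\cR_k(g+g_1-g_0)\ge\cR_k(g)+\sigma_k(\Ric'_{g_1})-Cr^{-1}|g_1-g_0|_* .
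\]
\end{lemma}

\begin{proof}
Rescale by $r^{-2}$. Up to conjugation, the Ricci endomorphism is then a smooth function $\mathcal N$ of the $2$-jet of the metric, with values in $g_0$-symmetric endomorphisms. Hence
\[
\mathcal N(g+g_1-g_0)=\mathcal N(g)+\mathcal N(g_1)-\mathcal N(g_0)+O(|g-g_0|_*|g_1-g_0|_*).
\]
In the original scale, $\Ric_{g_1}-\Ric_{g_0}=\Ric'_{g_1}+(a^{-2}-1)\Ric_h$. The claim follows from the superadditivity of $\sigma_k$.
\end{proof}

\section{Surgery in the Linear Range}\label{S:linear}

In this section $K=k-1$ and $m=n-p-1$. The variable $t$ increases as we move into the tube.

\subsection{Cusps}
Introduce a new variable $\tau$ by $d\tau=\phi\,dt$, and denote $\tau$-derivatives by a dot. Any two functions $\theta(\tau)$ and $\Lambda(\tau)$ determine a continuation of a doubly warped metric with $\phi>0$, through
\[
\kappa=\theta\phi,\qquad\phi'=-\Lambda\phi^2 .
\]
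Set
\[
\mu=\theta(\Lambda+m-p\theta),\qquad\nu=-m(\Lambda+1)+p\theta(\Lambda-\theta).
\]
By \eqref{e:warp}, the eigenvalues of $\phi^{-2}\Ric'$ on $\partial_t$, $TS^p$ and $TS^m$ are respectively
\begin{equation}\label{e:cusp}
\nu-p\dot\theta,\qquad\mu-\dot\theta,\qquad(m-1)(f\phi)^{-2}-\Lambda-m+p\theta .
\end{equation}
Furthermore
\begin{equation}\label{e:rates}
\frac{d}{d\tau}\log(f\phi)=-(1+\Lambda),\qquad\frac{d}{d\tau}\log(a\phi)=\theta-\Lambda .
\end{equation}
Call $(\theta,\Lambda)$ \emph{admissible} if $\mu>0$ and $\nu+K\mu>0$. Suppose that $(\theta,\Lambda)$ stays in a compact set of admissible pairs, that $\dot\theta$ and $f\phi$ are small, and that either $a\phi$ is large or $\Ric_h\ge0$. Then \eqref{e:cusp} shows that $\cR_k\ge c\phi^2>0$.

For fixed $\theta$, both $\mu$ and $\nu$ are affine in $\Lambda$, so the admissible values of $\Lambda$ form an interval. At $\Lambda=-1$ we have
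\[
\nu=-p\theta(1+\theta),\qquad \nu+K\mu=\theta\big(K(m-1)-p-p(K+1)\theta\big).
\]
Thus for $\theta>0$,
\begin{equation}\label{e:minusone}
(\theta,-1)\text{ is admissible}\iff\nu+K\mu>0\iff\theta<\frac{K(m-1)-p}{p(K+1)} .
\end{equation}

\begin{proposition}\label{p:horn}
Let $(M^n,g)$ have positive $k$-Ricci curvature, $k\ge2$, let $S^p\subset M^n$ be framed with $p\geq1$, and assume $K(m-1)>p$. Then $M^n\setminus S^p$ carries a metric of positive $k$-Ricci curvature which is doubly warped near $S^p$. As $S^p$ is approached,
\[
f\phi\to0,\qquad a\phi\to\infty,\qquad\dot\theta\to0,\qquad(\theta,\Lambda)\to(\theta_0,\Lambda_0),
\]
where $(\theta_0,\Lambda_0)$ is admissible and $\theta_0>0$ may be taken arbitrarily small.
\end{proposition}

\begin{proof}
Fix $b>0$ with $(K(m-1)-p)b\ge m+2$. For small $\alpha,\ell>0$ set
\[
x=\frac1{1+(\ell/r)^\alpha},\qquad\xi=1-x,\qquad f=xr,\qquad a=x^{-b},
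\]
and let $g_1$ be the corresponding metric, with $t=-r$. Since $r\partial_r\log x=\alpha\xi$ and $r\partial_r\xi=-\alpha x\xi$, we have $\phi=(1+\alpha\xi)/r$ and $\kappa=\alpha b\xi/r$. According to \eqref{e:warp}, the three eigenvalues of $r^2\Ric'_{g_1}$ are
\[
-\alpha\xi(m+pb+O(\alpha)),\qquad\alpha b\xi(m-1+O(\alpha)),\qquad(m-1)(x^{-2}-1)+O(\alpha\xi),
\]
uniformly in $r$ and $\ell$. For $\alpha$ small the last of these is the largest, and so
\begin{equation}\label{e:margin}
\sigma_k(\Ric'_{g_1})\ge\alpha\xi r^{-2}.
\end{equation}
Fix such an $\alpha$. Where $\xi$ is less than a small constant $\xi_1$ we have $|g_1-g_0|_*\le C\xi$. By Lemma \ref{l:tube} there is an $r_0>0$, independent of $\ell$, such that $g+g_1-g_0$ has positive $k$-Ricci curvature on $\{r\le r_0,\ \xi\le\xi_1\}$.

Now let $\ell\to0$. On $\{r_0/2\le r\le r_0\}$ the tensor $g_1-g_0$ tends to zero smoothly, so it can be cut off there. On $\{\xi_1/2\le\xi\le\xi_1\}$ the radius $r$ is comparable to $\ell$. Cutting off $g-g_0$ in this region costs $O(r^{-1})$, which is absorbed by \eqref{e:margin}. For smaller $r$ we use $g_1$, and the bounded term $a^{-2}\Ric_h$ is again absorbed by \eqref{e:margin}.

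The limits as $r\to0$ follow from the formulas for $\phi$ and $\kappa$, with $\theta_0=\alpha b/(1+\alpha)$ and $\Lambda_0=-1/(1+\alpha)$. Admissibility follows from the eigenvalues above at $\xi=1$.
\end{proof}

\subsection{Proof of Main Theorem \ref{B}}
If $p\le k-2$ this is Wolfson's theorem \cite{W1}, so assume $p\ge K\ge2$. Since $k^2=(K-1)^2+4K$, condition \eqref{e:range} is equivalent to
\begin{equation}\label{e:range2}
m(K-1)^2>4K(p-1).
\end{equation}
As $K(p-1)\ge p(K-1)$, it follows that $m(K-1)>4p$. In particular $K(m-1)>p$, and Proposition \ref{p:horn} applies.

Let $\theta_*=2/(K-1)$. At $(\theta,\Lambda)=(\theta_*,\theta_*)$ we have
\[
\nu=-m(1+\theta_*)<0,\qquad\nu+K\mu=m-\frac{4K(p-1)}{(K-1)^2}>0
\]
by \eqref{e:range2}, so this pair is admissible. Hence $(\theta_*,\Lambda_*)$ is admissible for some $\Lambda_*>\theta_*$. Furthermore, at $\theta=\theta_*$,
\[
\partial_\Lambda(\nu+K\mu)=(K+p)\theta_*-m\le\frac{4p}{K-1}-m<0 .
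\]
Therefore $\nu+K\mu>0$ at $(\theta_*,-1)$. By \eqref{e:minusone}, all pairs $(\theta,-1)$ with $0<\theta\le\theta_*$ are admissible. Taking $\theta_0<\theta_*$, we obtain a polygonal path of admissible pairs
\[
(\theta_0,\Lambda_0)\to(\theta_0,-1)\to(\theta_*,-1)\to(\theta_*,\Lambda_*).
\]
Starting deep in the end given by Proposition \ref{p:horn}, let $(\theta,\Lambda)$ traverse this path smoothly and slowly. The $\tau$-length needed does not depend on the starting point. By \eqref{e:rates}, we may therefore assume that $f\phi$ and $(a\phi)^{-1}$ stay as small as we please.

While pausing at $(\theta_*,-1)$, we also deform $h$ linearly and slowly to the unit round metric. If the $\tau$-derivatives of $h$ and the quantity $(a\phi)^{-1}$ are small, this changes the Ricci endomorphism by an arbitrarily small multiple of $\phi^2$. Thus $\cR_k>0$ throughout.

Finally, remain at $(\theta_*,\Lambda_*)$. Since $h$ is now round, no lower bound on $a\phi$ is required. By \eqref{e:rates} both $f\phi$ and $a\phi$ tend to zero, and so does $f/a$. Far out along this end, on an interval of $t$-length $a$, the first and second derivatives of $\log a$ and $\log f$ are $o(a^{-1})$ and $o(a^{-2})$. We may therefore interpolate both functions to constants while keeping the Ricci eigenvalues of the form
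\[
o(a^{-2}),\qquad(p-1+o(1))a^{-2},\qquad(m-1)f^{-2}+o(a^{-2}).
\]
As $p\ge2$, even the $2$-Ricci curvature is positive here. The metric now ends in a product of an interval with two round spheres. Keep $f$ constant, and close off $S^p$ by a concave function $a$ which ends in a round cap. This attaches $D^{p+1}\times S^m$ with $\Ric\ge0$ and at most one vanishing eigenvalue, and completes the surgery. \qed

\section{Reducing the Cone Angle Along a Circle}\label{S:cone}

From now on $k=2$, $p=1$ and $m=n-2$. Call a metric on $S^1\times(r_1,r_2)\times S^m$ \emph{conical} if it has the form
\[
du^2+dr^2+f(r)^2\gamma,\qquad f''<0,\quad0<f'<1 .
\]
We refer to $f$ as the \emph{radius} and to $f'$ as the \emph{slope}. By \eqref{e:warp}, a conical metric has one vanishing Ricci eigenvalue and all others positive, so $\cR_2>0$. Interpolation of concave functions gives the following gluing rule.

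\medskip
\noindent$(*)$ \emph{Suppose that two conical pieces have circles of equal length, and that the second has smaller radius and larger slope than the first. Then the second can be attached to the inner end of the first through a conical metric.}
\medskip

\begin{proposition}\label{p:thin}
Let $(M^n,g)$, $n\ge4$, have positive $2$-Ricci curvature, let $S^1\subset M^n$ be a framed circle, and let $x_*>0$. Then the complement of a tube around $S^1$ carries a metric of positive $2$-Ricci curvature which near the boundary is conical with slope less than $x_*$, with $r$ decreasing towards the boundary.
\end{proposition}

For $n=4$ the hypothesis of Proposition \ref{p:horn} just fails, and the next lemma takes its place.

\begin{lemma}\label{l:step}
Let $I\subset(0,1)$ be compact. There is an $s>0$ such that for each $x\in I$ there are metrics of positive $2$-Ricci curvature on $S^1\times[r_-,r_+]\times S^2$ which are conical near both ends, with slopes arbitrarily close to $x$ at $r_+$ and to $x/\sqrt{1+s^2}$ at $r_-$.
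\end{lemma}

\begin{proof}
\emph{Step 1: a borderline model.} On the half cylinder with coordinate $\zeta=u+ir$, where $u\in\R/2\pi\mathbb Z$ and $r\ge0$, consider
\[
g_s=|1+se^{i\zeta}|^2(du^2+dr^2),\qquad V=|1+se^{i\zeta}|^{-2}\partial_u .
\]
The metric $g_s$ is flat, the function $r$ is harmonic, and $V$ is the gradient of $r$ rotated by a right angle. Hence the flow $\Phi$ of $V$ preserves $r$ and the area form. Moreover $\Delta V=0$, so that $\div(\mathcal L_Vg_s)=\Delta V+\nabla\div V=0$. Define
\[
G(\cdot,y)=\Phi^*_{\pi(1+s^2)y_3}\,g_s,\qquad y\in S^2 .
\]
Each $\partial_aG$ is a multiple of the pullback of $\mathcal L_Vg_s$, with a coefficient depending only on $y$. Since $m=2$, Lemma \ref{l:mixed} shows that for every $f=f(r)$ the metric $G+f^2\gamma$ satisfies
\begin{equation}\label{e:exact}
\Ric(P,TS^2)=0,\qquad\tr_P\Ric=-2f^{-1}f''|dr|_G^2 .
\end{equation}

The difference $G-(du^2+dr^2)$ is $O(se^{-r})$, together with all derivatives. To describe $G$ near $r=0$, introduce the coordinate $\tau$ with $d\tau=|1+se^{iu}|^2du$, which has period $2\pi(1+s^2)$. Then $G=G^0+O(r)$, where $G^0$ is independent of $r$ and has determinant one in the coordinates $(x^1,x^2)=(\tau,r)$. Let $v_0,\beta_0$ be the functions associated with $G^0$ by \eqref{e:G}.

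Along $r=0$ we have $V=\partial_\tau$. Therefore $v_0=|dr|^2_{G^0}$ is the function $|1+se^{iu}|^{-2}$ translated in $\tau$ by $\pi(1+s^2)y_3$. By Archimedes' theorem, this translation is uniformly distributed over one period as $y$ ranges over $S^2$. Consequently, for every $\tau$,
\begin{equation}\label{e:gain}
\bar v_0=\frac1{2\pi(1+s^2)}\int|1+se^{iu}|^{-2}d\tau=\frac1{1+s^2}.
\end{equation}
This is the source of the gain in slope.

\emph{Step 2: the outer region.} Let $\delta>0$ be small, and set
\[
\eta=\delta^{3/2},\qquad f=xr^{1-\eta},\qquad r_+=3/\delta,\qquad r_-=\tfrac12\delta^2e^{-1/\delta}.
\]
Then $f/r$ and $f'$ tend to $x$ uniformly on $[r_-,r_+]$ as $\delta\to0$. We measure perturbations in the scale invariant $C^2$ norm of the cone $du^2+dr^2+x^2r^2\gamma$, whose Ricci eigenvalues are $0$ on $P$ and $(x^{-2}-1)r^{-2}$ on $TS^2$. All metrics below are within $O(s)+o(1)$ of this cone. Hence we can fix $s$, depending only on $I$, so that Lemma \ref{l:block} applies to them with $\Gamma=cr^{-2}$.

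By \eqref{e:exact}, the metric $G+f^2\gamma$ satisfies $r^2\cR_2\ge\eta$. Use a cutoff to replace $G$ by $du^2+dr^2$ across $[1/\delta,2/\delta]$, and by $G^0$ across $[\delta^2/2,\delta^2]$. Both changes have size $O(\delta^2)$, which is $o(\eta)$, so $\cR_2$ remains positive. The outer end is now conical.

\emph{Step 3: the inner region.} On $[r_-,\delta^2/2]$ we remove the anisotropy slowly. Let $\lambda_0:[0,1]\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. Put $\lambda=\lambda_0(\delta\log(\delta^2/2r))$, and use the ansatz \eqref{e:ansatz} with
\[
\omega=0,\qquad v=\bar v_0+\lambda(v_0-\bar v_0),\qquad\beta=\lambda\beta_0 .
\]
Let $\psi$ be the solution with $\bar\psi=0$ of
\[
\Delta_\gamma\psi=-(f/r)^2\,r\partial_rv .
\]
This equation is solvable because $\bar v=\bar v_0$ is constant, and $\psi=0$ wherever $\lambda$ is locally constant.

Each application of $r\partial_r$ to $v$, $\beta$ or $\psi$ gains a factor $O(\delta)$, and each application of $r\partial_\tau$ gains a factor $O(\delta^2)$. In particular $\psi=O(\delta)$. In the notation of Lemma \ref{l:trace},
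\[
r^2\cT=-r^2\partial_r^2v-\frac{2r^2}f\partial_r(vf')+O(\delta^2)=-r\partial_rv+2\eta v+O(\delta^2).
\]
By the choice of $\psi$, that lemma gives
\[
r^2e^\psi\tr_P\Ric=2\eta v+O(\delta^2).
\]
Near each point, the metric is within $O(\delta)$ of one for which $\psi=0$ and $G$ depends only on $y$. For such a metric the mixed Ricci curvature vanishes, by \eqref{e:mixed} with $m=2$. Thus $r^2|\Ric(P,TS^2)|=O(\delta)$, and Lemma \ref{l:block} yields $r^2\cR_2\ge\eta-O(\delta^2)>0$.

Near $r_-$ the metric equals $\bar v_0\,d\tau^2+\bar v_0^{-1}dr^2+f^2\gamma$. This is conical with slope $\sqrt{\bar v_0}\,f'$, which by \eqref{e:gain} tends to $x/\sqrt{1+s^2}$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:thin}]
Suppose first that $n\ge5$. Proposition \ref{p:horn} applies with $K=p=1$. Starting deep in the resulting end, move $(\theta,\Lambda)$ slowly along the path
\[
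(\theta_0,\Lambda_0)\to(\theta_0,-1)\to(\theta_0,-2)\to(0,-2).
\]
The quantity $\mu+\nu=\theta(2\Lambda+m-2\theta)-m(\Lambda+1)$ is positive on this path if $\theta_0$ is small. As before, $f\phi$ stays arbitrarily small, so $\cR_2>0$ by \eqref{e:cusp}. At the end of the path $a$ is constant and $f''=-\phi^2f<0$. The metric is thus conical, with slope $f\phi<x_*$.

Now let $n=4$. We begin by creating a small angle deficit. For $0<r\le r_0$ let
\[
g_1=h+dr^2+f^2\gamma,\qquad f=r\big(1-\xi_0-\xi_0\sqrt{r/r_0}\big).
\]
For small $\xi_0>0$ this metric is conical, and $|g_1-g_0|_*\le C\xi_0$. Its nonzero Ricci eigenvalues are at least $\xi_0r^{-3/2}r_0^{-1/2}$. If $r_0$ is small, then Lemma \ref{l:tube} gives
\[
\cR_2(g+g_1-g_0)\ge\cR_2(g)+\tfrac12\xi_0r^{-3/2}r_0^{-1/2}.
\]
Choose $\xi_0$ so small that $g_1-g_0$ can be cut off on $[r_0/2,r_0]$. Then cut off $g-g_0$ at a radius so small that the error $O(r^{-1})$ is absorbed. The result is a metric which ends conically, with some slope $x_0<1$.

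If $x_0\ge x_*$, apply Lemma \ref{l:step} with $I=[x_*,(1+x_0)/2]$ and with $x$ slightly larger than $x_0$. Pass to a cover of large degree in the circle direction, and rescale so that the outer circle has the required length. The radius is then as small as we wish, so the piece can be attached by $(*)$. The new slope is at most $(1+s^2)^{-1/4}x_0$. Since $s$ depends only on $I$, finitely many repetitions bring the slope below $x_*$.
\end{proof}

\section{Necks Along a Circle}\label{S:neck}

For the metric $dt^2+a^2du^2+f^2\gamma$, the inequality $\tr_P\Ric>0$ forces $2a'+maf'/f$ to decrease. Hence no doubly warped metric can join two conical ends at their narrow sides. In Lemma \ref{l:trace}, the Jacobian term $X_1v\,X_2\beta-X_2v\,X_1\beta$ offers a way around this.

\begin{proposition}\label{p:neck}
For each $m\ge2$ there is a metric of positive $2$-Ricci curvature on $\R\times[-2,2]\times S^m$ which is invariant under translations of $\R$. Near each end it is conical, with radius increasing towards that end.
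\end{proposition}

\begin{proof}
Write $t=x^2\in[-2,2]$. Let $\chi(t)$ be smooth, positive on $(-1,1)$ and zero elsewhere. Let $\omega(t)$ be compactly supported in $(-1,1)$. For small $s,\varepsilon>0$, use the ansatz \eqref{e:ansatz} with
\[
v=1-s\chi y_1,\qquad\beta=s\chi y_2,\qquad f=1+s^2f_0(t),\qquad e^\psi=\varepsilon^{-2}e^{\varepsilon^2\psi_0}.
\]
The functions $\omega$ and $f_0$, then $s$, and finally $\varepsilon$ will be chosen below.

\emph{The trace.} Since $Zy_1=-y_2$ and $Zy_2=y_1$,
\[
X_1v\,X_2\beta-X_2v\,X_1\beta=s^2\omega\chi\chi'(y_1^2+y_2^2).
\]
On functions independent of $x^1$ we have $X_1=\omega Z$, so their $X_1$-derivatives have mean zero. Also $\bar v=1$. It follows that
\[
\overline{\cT}=\frac{2s^2}{m+1}\omega\chi\chi'-\frac{mf''}f .
\]
Define $\psi_0$ by $\Delta_\gamma\psi_0=f^2(\cT-\overline\cT)$ and $\bar\psi_0=0$. Note that $\psi_0=0$ for $|t|\ge1$. Lemma \ref{l:trace} then gives
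\begin{equation}\label{e:necktrace}
\tr_P\Ric=\varepsilon^2\overline\cT+O(\varepsilon^4).
\end{equation}

\emph{The mixed term.} Fix $t_0$, and work in the coordinates $x^i/\varepsilon$. Replacing $\psi_0$ by $0$ and $\omega$ by the constant $\omega(t_0)$ changes the $2$-jet of the metric along $t=t_0$ by $O(\varepsilon^2)$. Once $\omega$ is constant, the fields $X_1,X_2$ commute and are coordinate fields, so Lemma \ref{l:mixed} applies.

To first order in $s$, the matrix $G$ differs from the identity by
\[
-s\chi\begin{pmatrix}y_1&y_2\\y_2&-y_1\end{pmatrix}.
\]
The divergence of this matrix with respect to $X_1,X_2$ is $-s(\chi'-\omega\chi)(y_2,-y_1)$. Since $f'=O(s^2)$, formula \eqref{e:mixed} implies
\begin{equation}\label{e:neckmixed}
|\Ric(P,TS^m)|\le\varepsilon\big(C_0s|\chi'-\omega\chi|+O(s^2)\big)+O(\varepsilon^2),
\end{equation}
where $C_0$ depends only on $m$.

\emph{Conclusion.} For small $s$ and $\varepsilon$ the metric is $C^2$-close to the product $\R^2\times S^m$, so Lemma \ref{l:block} applies with $\Gamma=1/2$. Together with \eqref{e:necktrace} and \eqref{e:neckmixed}, it yields
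\[
\varepsilon^{-2}\cR_2\ge s^2(Q-mf_0'')-O(s^3)-O(\varepsilon),
\]
where
\[
Q=\frac2{m+1}\omega\chi\chi'-2C_0^2(\chi'-\omega\chi)^2 .
\]
Take $\omega=\rho\chi'/\chi$, where $0\le\rho\le1$ is a cutoff supported in $(-1,1)$. Then
\[
Q=\Big(\frac{2\rho}{m+1}-2C_0^2(1-\rho)^2\Big)(\chi')^2,
\]
so $\int Q\,dt>0$ if $\rho=1$ on a sufficiently large subinterval. We can therefore choose $f_0$ with
\[
mf_0''<Q,\qquad f_0'(-2)<0<f_0'(2).
\]
Choosing $s$ and then $\varepsilon$ small gives $\cR_2>0$.

Near $t=\pm2$ the metric is $\varepsilon^{-2}((dx^1)^2+dt^2)+f^2\gamma$. There $Q=0$, so $f''<0$. Hence both ends are conical, with radius increasing outwards.
\end{proof}

\subsection{Proof of Main Theorem \ref{A}}
Surgery on a framed circle in $M^n$ amounts to gluing the complement of a tube around it to the complement $D^2\times S^{n-2}$ of a tube around a great circle in $S^n$.

Let $x_*$ be the smaller of the slopes at the two ends of the neck from Proposition \ref{p:neck}. Apply Proposition \ref{p:thin} to both $M^n$ and the round sphere, obtaining conical boundaries of slope less than $x_*$. Rescale the second piece so that the two boundary circles have the same length $L$. Next rescale the neck until its radii are smaller than those of both pieces, and divide it by a translation so that its boundary circles have length $L$. Rescaling does not affect slopes, so $(*)$ allows us to attach the two pieces to the two ends of the neck.

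Every piece inserted along the way is identified with $S^1\times(\text{interval})\times S^{n-2}$ by its coordinates, so the framing is respected. The last assertion of the theorem follows, since the case $p=0$ is contained in \cite{W1}. \qed

\section{Proofs of the Corollaries}

The boundary of an $(n+1)$-dimensional handlebody with handles of index at most $d$ is obtained from a union of round $n$-spheres by surgeries on spheres of dimension at most $d-1$. For $d=2$ and $n\ge4$, it admits positive $2$-Ricci curvature by Main Theorem \ref{A} and the case $p=0$ of \cite{W1}.

\begin{proof}[Proof of Corollary \ref{c:groups}]
Given a finite presentation, form an orientable $(n+1)$-dimensional handlebody with one $0$-handle, a $1$-handle for each generator, and a $2$-handle for each relation. For $n\ge4$, its boundary has the given fundamental group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:symp}]
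Positive $2$-Ricci curvature implies positive scalar curvature. Conversely, by Liu \cite{Liu} and Ohta-Ono \cite{OO}, a closed symplectic $4$-manifold of positive scalar curvature is diffeomorphic to $\mathbb{CP}^2$ or an $S^2$-bundle over a surface, blown up finitely many times. An $S^2$-bundle over a surface bounds a $D^3$-bundle, which has handles of index at most $2$. Moreover $\mathbb{CP}^2$ has positive Ricci curvature, and blowing up is a connected sum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:handle}]
The first assertion follows from Main Theorem \ref{B}.

For (1), apply it to $B^d\times D^{m+1}$. With $n=d+m$, the condition on $d$ becomes $m(k-2)^2>4(k-1)(d-2)$. This reads $m>8(d-2)$ for $k=3$, and $25m>24(d-2)$ for $k=7$.

For (2), we may assume that $X$ is simplicial. Embed its skeleton of dimension $d=\lfloor n/2\rfloor$ in $\R^{n+1}$. A smooth regular neighborhood has handles of index at most $d$, and $d<2+\frac{25}{49}(n-2)$. The inclusion of its boundary is $(n-d)$-connected, so the induced map from the boundary to $X$ is $d$-connected.
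\end{proof}

\begin{thebibliography}{99}

\bibitem{CZ} H. Chen and Y. Zhang, \emph{Metrics with positive Ricci eigenvalue sums on $\mathbb T^k\times\mathbb S^m$}, arXiv:2609.15814.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem{HKKZ} S. Hirsch, D. Kazaras, M. Khuri, and Y. Zhang, \emph{Rigid comparison geometry for Riemannian bands and open incomplete manifolds}, arXiv:2209.12857.

\bibitem{Ho} S. Hoelzel, \emph{Surgery stable curvature conditions}, Math. Ann. 365 (2016), 13--47.

\bibitem{KX} D. Kazaras and K. Xu, \emph{Drawstrings with flexibility in the Geroch conjecture}, preprint, 2023.

\bibitem{La} M.-L. Labbi, \emph{A note on two-positive Ricci curvature and positive Einstein curvature}, arXiv:0807.1662.

\bibitem{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996), 569--585.

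\bibitem{OO} H. Ohta and K. Ono, \emph{Notes on symplectic $4$-manifolds with $b_2^+=1$, II}, Internat. J. Math. 7 (1996), 755--770.

\bibitem{RW} M. Ramachandran and J. Wolfson, \emph{Fill radius and the fundamental group}, arXiv:0906.4497.

\bibitem{RT} P. Reiser and F. Tripaldi, \emph{Surgery and positive Bakry-\'Emery Ricci curvature}, Calc. Var. Partial Differential Equations.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.

\bibitem{ShY} J.-P. Sha and D. Yang, \emph{Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J. Differential Geom. 33 (1991), 127--137.

\bibitem{W1} J. Wolfson, \emph{Manifolds with $k$-positive Ricci curvature}, in: Variational problems in differential geometry, London Math. Soc. Lecture Note Ser. 394, Cambridge Univ. Press, 2012.

\bibitem{W2} J. Wolfson, \emph{Four manifolds with two-positive Ricci curvature}, arXiv:0805.4183.

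\end{thebibliography}

\end{document}
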